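\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\newcommand{\F}{{\mathbb F}}
\newcommand{\D}{{\mathcal D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\begin{frontmatter}
\title{Fewer computations for the automorphism group\\of a binary $q$-analog of the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Braun, Kiermaier and Naki\'c proved that a binary $q$-analog of the Fano plane has a cyclic automorphism group of order at most $4$.
They enumerate subgroups of $\GL(7,2)$ by machine and then eliminate $21$ groups through their Kramer-Mesner systems.
We replace the enumeration and $14$ of the eliminations by short arguments, reducing the theorem by hand to eight explicit groups.
The simplification is partial.
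One of the eight groups is the Singer group, which was excluded by Thomas.
For the other seven we have no new argument, and the original computations are still required.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A binary $q$-analog of the Fano plane, or $S_2[2,3,7]$, is a set of $3$-subspaces of $\F_2^7$ covering every $2$-subspace exactly once.
Nobody knows whether one exists; see \cite{Kur26} for a recent account.
Since designs are usually found by prescribing symmetries, it matters which symmetries are possible.

Write $C(f)$ for the companion matrix of $f\in\F_2[X]$, and $\oplus$ for the block diagonal sum.
This article concerns the following result.

\begin{theorem}[Braun, Kiermaier, Naki\'c \cite{BKN16}]\label{thm:main}
The automorphism group of an $S_2[2,3,7]$ is conjugate in $\GL(7,2)$ to one of the following groups:
\begin{enumerate}[(a)]
\item the trivial group;
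\item $G_2=\langle C(X^2+1)^{\oplus3}\oplus(1)\rangle$, of order $2$;
\item $G_{3,1}=\langle C(X^2+X+1)^{\oplus3}\oplus(1)\rangle$ or $G_{3,2}=\langle C(X^2+X+1)^{\oplus2}\oplus(1)^{\oplus3}\rangle$, of order $3$;
\item $G_{4,1}=\langle C((X+1)^3)\oplus C((X+1)^4)\rangle$, of order $4$.
\end{enumerate}
\end{theorem}

In \cite{BKN16}, involutions are treated by counting.
Subgroups of orders $4$, $6$, $8$ and $9$ are listed by machine, with $867$ classes for order $8$ alone, and $21$ groups are then eliminated through their Kramer-Mesner systems.
Kiermaier, Kurz and Wassermann \cite{KKW18} later showed by hand that $G_{3,1}$ is the only candidate of order $3$.
They also removed $G_{3,1}$ and $G_{4,1}$ in about $29\,000$ CPU-days, so that the order is at most $2$.
A computer exclusion of $G_2$ is announced in the preprint \cite{BILR17}.
Both of these order bounds depend on Theorem~\ref{thm:main}, and we use neither.

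Our result is the following reduction. Its proof needs no computer and no earlier result on these designs.

\begin{theorem}\label{thm:red}
Let $\D$ be an $S_2[2,3,7]$. Then $\Aut(\D)$ is trivial, or is conjugate to $G_2$, $G_{3,1}$ or $G_{4,1}$, or contains a conjugate of one of the eight groups in Table~\ref{tbl}.
\end{theorem}

\emph{This falls short of an independent proof of Theorem~\ref{thm:main}.}
To deduce that theorem, the eight groups must be excluded.
For the Singer group this is due to Thomas \cite[p.~242]{Tho87}.
For the other seven we can only quote the searches in \cite[Table~1]{BKN16}, which we have not repeated.
They include the three longest searches of that paper, so the gain is in the number of cases and hardly in running time.

As far as we know, the arguments for Klein four groups (Lemma~\ref{lem:klein}) and for the symmetric group of order $6$ (Lemma~\ref{lem:6}) are new.
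The count in Lemma~\ref{lem:inv} comes from \cite{BKN16}, and Lemmas~\ref{lem:fixed} and~\ref{lem:3} follow \cite{KKW18}.
Lemma~\ref{lem:quat} is a small case of the classification of endotrivial modules \cite{CT00}.
We include proofs of all of these.

\section{Preliminaries}
\subsection{The subspace lattice}
Let $V=\F_2^7$.
Subspaces of dimension $1$, $2$, $3$ and $4$ are called \emph{points}, \emph{lines}, \emph{planes} and \emph{solids}.
A point is identified with its nonzero vector.
Spaces of dimension $4$, $5$, $6$ and $7$ contain $35$, $155$, $651$ and $2667$ lines, respectively.

\subsection{Designs}
Throughout, $\D$ is an $S_2[2,3,7]$, its members are called \emph{blocks}, and $\Aut(\D)$ is its stabilizer in $\GL(V)$.
The following numbers are well known, see \cite{KP15}.

\begin{lemma}\label{lem:count}
There are $381$ blocks, and $21$ of them pass through any given point.
A solid contains at most one block, and a $5$-subspace contains exactly five.
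\end{lemma}
\begin{proof}
The first two numbers are $2667/7$ and $63/3$.
Two planes in a solid share a line.
Finally, let $n_i$ blocks meet a given $5$-subspace in dimension $i$.
Counting blocks, incident point-block pairs and lines gives
\[
n_1+n_2+n_3=381,\qquad n_1+3n_2+7n_3=31\cdot21,\qquad n_2+7n_3=155,
\]
so $n_3=5$.
\end{proof}

We will often use that \emph{the block through an invariant line is invariant}, which follows from its uniqueness.

\subsection{Groups and modules}
The fixed space of a group $G\le\GL(V)$ is denoted by $V^G$.
For a $2$-group $G$, let $\sigma\in\F_2[G]$ be the sum of its elements and put
\[
M(G)=\F_2[G]/\langle\sigma\rangle.
\]
The algebra $\F_2[G]$ is local and self-injective, and $\langle\sigma\rangle$ is its only minimal submodule.
We need two standard consequences for an $\F_2[G]$-module $V$.
First, if $\sigma V\neq0$, then $\F_2[G]$ is a direct summand of $V$.
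Second, if $\rad V=\sum_{h\in G}(h+1)V$ has codimension $1$, then $V$ is a quotient of $\F_2[G]$.

\section{Automorphisms of order $2$}
For an involution $g\in\Aut(\D)$, put
\[
N_g=g+1,\qquad K_g=\ker N_g,\qquad I_g=N_gV.
\]
Then $N_g^2=0$ and $I_g\le K_g$.
On a $g$-invariant plane, $N_g$ has rank at most $1$.
Hence \emph{a block is $g$-invariant if and only if it contains a line of $K_g$}.
In this section we omit the index $g$.

\begin{lemma}\label{lem:inv}
We have $\dim I=3$ and $\dim K=4$, and $K$ contains exactly one block.
In particular, $\langle g\rangle$ is conjugate to $G_2$.
\end{lemma}
\begin{proof}
Let $s=\dim I\in\{1,2,3\}$.
The $2^7-2^{7-s}$ vectors outside $K$ fall into pairs $\{v,gv\}$, and each pair spans an invariant line.
An invariant block not contained in $K$ contains two such pairs and one line of $K$.
So the number of these blocks is $16$, $24$ or $28$ for $s=1,2,3$.
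The remaining lines of $K$ are covered by blocks inside $K$, seven at a time.
Their number is $651-16=635$, $155-24=131$ or $35-28=7$, and only the last is divisible by $7$.
\end{proof}

\begin{lemma}\label{lem:star}
Let $x\in K\setminus I$ be a point outside the block contained in $K$.
Exactly $14$ blocks $B$ through $x$ are not $g$-invariant, and each line of $I$ equals $NB$ for exactly two of them.
\end{lemma}
\begin{proof}
The lines of $K$ through $x$ are the seven lines $\langle x,p\rangle$ with $p$ a point of $I$.
They lie in seven different invariant blocks.
The block through $\langle x,p\rangle$ has $N$-image $\langle p\rangle$, since this image is a point of $I$ on that line.
Each of the other $14$ blocks through $x$ meets $K$ only in $x$, so its image is a line of $I$.
Let $m_\ell$ of them have image $\ell$.

For a point $p$ of $I$, each of the $16$ vectors $v$ with $Nv=p$ lies in exactly one block through $x$.
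The invariant block with image $\langle p\rangle$ contains four of these vectors.
Any other block with $p\in NB$ contains two.
Thus $\sum_{\ell\ni p}m_\ell=6$.
Summing over the three points of a line $\ell$ gives $18=14+2m_\ell$.
\end{proof}

\section{Automorphisms of a binary $q$-analog of the Fano plane}
We now prove Theorem~\ref{thm:red}.
Table~\ref{tbl} defines the exceptional groups, with the names used in \cite{BKN16}.
There, $E$ is a Klein four group and $Q$ is the quaternion group of order $8$.

\begin{table}[t]
\centering\small
\caption{The remaining groups. Search times are quoted from \cite[Table~1]{BKN16}.}\label{tbl}
\begin{tabular}{llll}
\toprule
group & order & generator or module & excluded by\\
\midrule
$G_{4,8}$ & $4$ & $E$ acting on $\F_2[E]\oplus M(E)$ & search, $23$ h\\
$G_{8,1}$ & $8$ & $C((X+1)^7)$ & search, $29$ s\\
$G_{8,2}$ & $8$ & $Q$ acting on the dual of $M(Q)$ & search, $8$ min\\
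$G_{8,3}$ & $8$ & $Q$ acting on $M(Q)$ & search, $2$ min\\
$G_{9,1}$ & $9$ & $C(X^6+X^3+1)\oplus(1)$ & search, $57$ s\\
$G_5$ & $5$ & $C(X^4+X^3+X^2+X+1)\oplus(1)^{\oplus3}$ & search, $33$ h\\
$G_{7,3}$ & $7$ & $C(X^3+X^2+1)^{\oplus2}\oplus(1)$ & search, $41$ h\\
Singer group & $127$ & $C(X^7+X+1)$ & \cite{Tho87}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Groups of order $2^r$}
\begin{lemma}\label{lem:cyc}
A cyclic subgroup of $\Aut(\D)$ of order $4$ or $8$ is conjugate to $G_{4,1}$ or $G_{8,1}$, respectively.
\end{lemma}
\begin{proof}
Let $h$ have order $2k$, where $k\in\{2,4\}$, and Jordan blocks of sizes $n_i\le2k$.
By Lemma~\ref{lem:inv}, $(h+1)^k=h^k+1$ has rank $3$, so $\sum_i\max(n_i-k,0)=3$.
As $\sum_in_i=7$, the sizes are $4,3$ for $k=2$, and there is a single block for $k=4$.
\end{proof}

\begin{lemma}\label{lem:klein}
A Klein four group $E=\{1,a,b,c\}\le\Aut(\D)$ is conjugate to $G_{4,8}$.
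\end{lemma}
\begin{proof}
Below, $g$ ranges over $a,b,c$.
We have $N_c=N_a+N_b+N_aN_b$, and any two of the solids $K_g$ meet in $V^E$.
The map $N_b$ acts on $K_a$ with square zero and kernel $V^E$.
So $d=\dim V^E$ is $2$, $3$ or $4$.

\emph{Case $d=2$.}
Here $N_bK_a=V^E$.
The unique block in $K_a$ is $b$-invariant and has codimension $1$ in $K_a$, so it contains the line $N_bK_a=V^E$.
By symmetry, so does the block in $K_b$.
The two blocks are therefore equal and lie in $K_a\cap K_b$, which is only a line. This is absurd.

\emph{Case $d=4$.}
Now all $K_g$ equal $K=V^E$, and $N_aN_b=0$.
Let $\ell$ be one of the $28$ lines of $K$ outside the block in $K$.
The block through $\ell$ is $E$-invariant; let $v$ be one of its vectors outside $K$.
Then $N_av,N_bv,N_cv$ are nonzero vectors of $\ell$ with sum zero, so they span $\ell$.
Hence $\ell$ is determined by the coset $v+K$.
There are only seven nonzero cosets, a contradiction.

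\emph{Case $d=3$ and $N_aN_b=0$.}
All products of two maps $N_g$ vanish, so all $I_g$ equal $I=V^E$.
Put $Y=V/I$, a space of dimension $4$.
Each $N_g$ induces a surjection $Y\to I$ whose kernel is the point $e_g=K_g/I$.
Let $t=N_be_a=N_ce_a\neq0$.

The four lines $\langle t,x\rangle$ with $x\in K_a\setminus I$ are $E$-invariant, and the block in $K_a$ contains at most two of them.
So one of them lies in an $E$-invariant block $B_0\not\le K_a$.
Then $B_0\cap I=\langle t\rangle$, so $B_0$ projects onto a line $\lambda$ of $Y$.
Also $N_gB_0\le B_0\cap I=\langle t\rangle$.
Comparing dimensions, $\lambda$ is the full preimage of $\langle t\rangle$ under each $N_g\colon Y\to I$.
In particular, $\lambda$ contains all $e_g$.

Let $\mu$ be one of the $16$ lines of $Y$ disjoint from $\lambda$.
Then $N_a\mu,N_b\mu,N_c\mu$ are lines of $I$ missing $t$.
Since $N_a+N_b+N_c=0$, they are all equal or pairwise distinct.
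If they all equal $\ell$, then $\mu=N_a^{-1}(\ell)\cap N_b^{-1}(\ell)$, because these two planes of $Y$ are distinct: only the first contains $e_a$.
As only four lines of $I$ miss $t$, the three images are distinct for at least $12$ choices of $\mu$.

Fix such a $\mu$.
Every point $p\neq t$ of $I$ lies on two of the four lines missing $t$, and hence on some $N_g\mu$.
Let $U$ be the preimage of $\mu$ in $V$.
It has dimension $5$, so it contains five blocks, each meeting $I$ nontrivially.
A block of $U$ that contains a line of $I$ lies in one of the three solids between $I$ and $U$.
So there are at most three such blocks, and at least two blocks $B\le U$ meet $I$ in a single point $p$.
These project onto $\mu$.

If $p\neq t$, then $p=N_gv$ for some $g$ and some $v\in B$.
Then $B$ contains the $g$-invariant line $\langle p,v\rangle$, so $B$ is $g$-invariant and contains a line of $K_g$.
This is impossible, as $U\cap K_g=I$.
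Therefore $p=t$.
The $12$ lines $\mu$ now give $24$ different blocks through $t$, but there are only $21$.

\emph{Case $d=3$ and $N_aN_b\neq0$.}
Since $N_aN_b=\sigma$, we have $V\cong\F_2[E]\oplus W$, where $\dim W=3$ and $\dim W^E=2$.
Each $N_g$ has rank $2$ on $\F_2[E]$ and thus rank $1$ on $W$.
For $w\in W\setminus W^E$, the vectors $N_aw,N_bw,N_cw$ are therefore nonzero.
They lie in $W^E$ and have sum zero, so they span $W^E$.
Hence $w$ generates $W$, and $W\cong M(E)$.
\end{proof}

\begin{lemma}\label{lem:quat}
A quaternion group $Q=\langle i,j\rangle\le\Aut(\D)$ of order $8$ is conjugate to $G_{8,2}$ or $G_{8,3}$.
\end{lemma}
\begin{proof}
Let $N,K,I$ belong to the central involution.
For $h\in\{i,j,ij\}$, put $T_h=h+1$.
Then $T_h^2=N$, and $T_h$ has Jordan blocks of sizes $4$ and $3$ by Lemma~\ref{lem:cyc}.

Suppose that $S=V^Q$ has dimension at least $2$ and that $R=\rad V$ has codimension at least $2$.
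Then each $T_h$ has kernel $S$ and image $R$.
It follows that $S\le R$ and $T_hR=I$.
Choose $v\notin R$ with $T_i^3v=0$.
Then $Nv\in S$, so $NT_hv=T_hNv=0$, that is, $T_hv\in K$.
Moreover $T_hv\notin I=T_hR$, since otherwise $v\in R+S=R$.
So all three vectors $T_hv$ represent the only nonzero element of $K/I$.
But their sum is $T_iT_jv\in T_iR=I$, a contradiction.

Thus the radical has codimension $1$ in $V$ or in its dual.
That module is a $7$-dimensional quotient of $\F_2[Q]$, hence isomorphic to $M(Q)$.
\end{proof}

\subsection{Groups of order $3^r$}
We begin with a restriction that holds for all odd primes.

\begin{lemma}\label{lem:fixed}
The fixed space $F$ of an automorphism $h$ of odd prime order has dimension at most $1$ or is a block.
\end{lemma}
\begin{proof}
By Maschke's theorem $F$ has an invariant complement. This complement has dimension at least $2$, so $\dim F\le5$.
The block through a line of $F$ is invariant, and by Maschke's theorem again it lies in $F$.
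For $\dim F=2,4,5$ there are at most $0,1,5$ blocks in $F$, too few to cover its $1,35,155$ lines.
\end{proof}

\begin{lemma}\label{lem:3}
A subgroup of $\Aut(\D)$ of order $3$ is conjugate to $G_{3,1}$.
\end{lemma}
\begin{proof}
Write $V=F\oplus W$, with $F$ the fixed space and $W$ invariant.
Since $\dim W$ is even, we only have to rule out that $F$ is a block.
In that case each point of $F$ lies on $20$ other blocks, at least two of which are invariant.
This gives $14$ different invariant blocks.
Each is the sum of a point of $F$ and an invariant line of $W$.
But $W\cong\F_4^2$ has only five invariant lines.
\end{proof}

\begin{lemma}\label{lem:9}
A subgroup $G\le\Aut(\D)$ of order $9$ is conjugate to $G_{9,1}$.
\end{lemma}
\begin{proof}
For an element of order $9$, the irreducible polynomial $X^6+X^3+1$ divides the characteristic polynomial, which determines the conjugacy class.

Suppose that $G$ is not cyclic, and let $H_1,\dots,H_4$ be its subgroups of order $3$.
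In $\F_2[G]$ we have $1=\sum_{h\in G}h+\sum_i\sum_{h\in H_i}h$.
Hence $V=\sum_iV^{H_i}$, which has dimension at most $4$ by Lemma~\ref{lem:3}, a contradiction.
\end{proof}

\subsection{Groups of other prime power orders}
\begin{lemma}\label{lem:p}
A subgroup of $\Aut(\D)$ of prime order $p\ge5$ is conjugate to $G_5$, $G_{7,3}$ or the Singer group.
\end{lemma}
\begin{proof}
The order of $\GL(7,2)$ is $2^{21}\cdot3^4\cdot5\cdot7^2\cdot31\cdot127$.
For $p=5$ and $p=127$, Sylow's theorem leaves a single class.
An element of order $31$ has a fixed space of dimension $2$, contrary to Lemma~\ref{lem:fixed}.

For $p=7$, the fixed space has dimension $1$ or $4$, and so dimension $1$ by the same lemma.
Its complement is a sum of two irreducible planes.
If these were not isomorphic, they would be the only invariant planes.
However, $381\equiv3\pmod7$, so there are at least three invariant blocks.
Hence the two planes are isomorphic.
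After inverting the generator if necessary, both belong to the polynomial $X^3+X^2+1$.
\end{proof}

\subsection{Groups of non-prime power order}
\begin{lemma}\label{lem:6}
The group $\Aut(\D)$ has no subgroup of order $6$.
\end{lemma}
\begin{proof}
Suppose that an involution $g$ normalizes $\langle\rho\rangle$, where $\rho$ has order $3$.
Write $N,K,I$ for $N_g,K_g,I_g$.
By Lemma~\ref{lem:3}, $V=\langle P\rangle\oplus W$, where $\rho$ fixes the vector $P$ and acts on $W\cong\F_4^3$ as a primitive cube root of unity $\omega$.
Both summands are $g$-invariant.
If $g$ commuted with $\rho$, then $N$ would be $\F_4$-linear on $W$ and have even rank, contrary to Lemma~\ref{lem:inv}.
So $g$ inverts $\rho$. For $y\in I$ we get
\[
g(\omega y)=\omega^2y,\qquad N(\omega y)=N(\omega^2y)=y.
\]
Consequently $W=I\oplus\omega I$ and $K=I\oplus\langle P\rangle$.

For $0\neq w\in W$, the block through the line $\F_4w$ is $\rho$-invariant, so it equals $\langle P\rangle\oplus\F_4w$.
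These are all $21$ blocks through $P$.
Let $\pi\colon V\to W$ be the projection, and let $B$ be a block with $P\notin B$. Then
\begin{equation}\label{eq:scattered}
\text{the plane $\pi B$ contains no line $\F_4w$, and it spans $W$ over $\F_4$.}
\end{equation}
Indeed, if $\F_4w\le\pi B$, then $B$ shares a line with the block $\langle P\rangle\oplus\F_4w$.
The second assertion follows from the first, since a plane in $\F_4^2$ meets its multiple by $\omega$ nontrivially.

The block in $K$ contains at most four vectors outside $I$.
So we can choose $x=x_0+P$ outside this block, with $0\neq x_0\in I$.
Let $\mathcal B$ be the set of the $14$ blocks through $x$ that are not $g$-invariant.
Four lines of $I$ miss $x_0$.
By Lemma~\ref{lem:star}, exactly \emph{eight} blocks $B\in\mathcal B$ satisfy $x_0\notin NB$.

Now consider the $12$ vectors $\omega y+\varepsilon P$ with $y\in I\setminus\{0,x_0\}$ and $\varepsilon\in\F_2$.
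They are fixed by the involution $g'=\rho g\rho^{-1}$.
Let $B$ be the block through $x$ and one of these vectors.
Then $P\notin B$, because $\omega y\notin\F_4x_0$.
Since $g(\omega y)=\omega^2y$ and $g'x_0=\omega^2x_0$, statement \eqref{eq:scattered} shows that $B$ is invariant under neither $g$ nor $g'$.
So $B\in\mathcal B$, and $B$ contains no line of $K_{g'}$.
The $12$ vectors therefore lie in $12$ different members of $\mathcal B$.

Applying $g$, we see that $12$ members of $\mathcal B$ contain a vector $\omega^2z+\varepsilon P$ with $z\in I\setminus\{0,x_0\}$.
Hence at least $12+12-14=10$ members contain vectors of both kinds.
For such a block $B$, the vectors $x_0,\omega y,\omega^2z$ are independent over $\F_2$, as one reads off from $\omega^2z=z+\omega z$ and $W=I\oplus\omega I$.
So they form a basis of $\pi B$.
By \eqref{eq:scattered}, the vectors $x_0,y,z$ span $W$ over $\F_4$ and are thus independent.
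Then $NB=\langle y,z\rangle$ misses $x_0$.
This gives at least \emph{ten} blocks with $x_0\notin NB$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Suppose that $G=\Aut(\D)$ contains no conjugate of a group in Table~\ref{tbl}.
By Lemmas~\ref{lem:9} and~\ref{lem:p}, the odd part of $\#G$ is $1$ or $3$.
By Lemma~\ref{lem:klein}, $G$ contains no Klein four group.
A subgroup of order $8$ would therefore be cyclic or quaternion, which Lemmas~\ref{lem:cyc} and~\ref{lem:quat} forbid.
So $\#G$ divides $12$.
Every group of order $6$ or $12$ contains a subgroup of order $6$ or a Klein four group.
By Lemma~\ref{lem:6}, $G$ is thus cyclic of order at most $4$.
Lemmas~\ref{lem:inv}, \ref{lem:cyc} and~\ref{lem:3} determine its conjugacy class.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:red} together with the statement that \emph{no $S_2[2,3,7]$ is invariant under a group in Table~\ref{tbl}}.
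This statement is the part that we quote from \cite{Tho87} and \cite{BKN16} and do not prove.

It remains to match our descriptions with the matrices in \cite{BKN16}.
For the cyclic groups, compare normal forms.
The generators $a,b$ of their group $G_{4,8}$ satisfy $N_aN_b\neq0$ and have a common fixed space of dimension $3$.
So the last case in the proof of Lemma~\ref{lem:klein} applies to them.
Their two quaternion groups are non-conjugate and contain $G_{4,1}$, so they are the two groups found in the proof of Lemma~\ref{lem:quat}.

\section{Conclusion}
The theorem of Braun, Kiermaier and Naki\'c needs no machine enumeration of subgroups.
It also needs only seven of their $21$ Kramer-Mesner eliminations, besides the result of Thomas.
The other $14$ give way to counting arguments about invariant subspaces and the blocks through a point.

We did not succeed in extending these arguments to the groups in Table~\ref{tbl}.
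By Theorem~\ref{thm:red}, a proof by hand for those groups is exactly what a computer-free proof of Theorem~\ref{thm:main} still requires.

\end{document}
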